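# A short proof that the Racah algebra embeds in $\mathbb F[a,b,c]\otimes U(\mathfrak{sl}_2)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bockting-Conrad and Huang constructed a homomorphism from the universal Racah algebra to $\mathbb F[a,b,c]\otimes U(\mathfrak{sl}_2)$, computed the images of the Casimir elements, and proved that the homomorphism is injective. We give short, complete proofs of all three results over every field of characteristic different from 2. The Racah relations follow from one identity that is linear in the images of the generators. Injectivity is read off from six leading monomials. The only outside result used is the Poincaré–Birkhoff–Witt (PBW) theorem for $\mathfrak{sl}_2$.

## 1. Introduction

### The theorem

Let $\mathbb F$ be a field with $\operatorname{char}\mathbb F\ne2$. The *Racah algebra* $\Re$ is the unital associative $\mathbb F$-algebra generated by $A,B,C,D$, subject to
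$$[A,B]=[B,C]=[C,A]=2D$$
and to the centrality of
$$\alpha=[A,D]+AC-BA,\qquad \beta=[B,D]+BA-CB,\qquad \gamma=[C,D]+CB-AC .$$
The element $\delta=A+B+C$ commutes with $A,B,C$, so it is central. Hence
$$\alpha+\beta+\gamma=[\delta,D]=0. \tag{1}$$
The cyclic permutation $A\to B\to C\to A$ defines an automorphism of $\Re$. It fixes $D$ and $\delta$ and sends $\alpha\to\beta\to\gamma\to\alpha$. The Casimir elements $\Omega_C,\Omega_A,\Omega_B$ are
$$\Omega_C=D^2+\tfrac12(ACB+BCA)+C^2-C\delta+A\beta-B\alpha$$
and its two successive images under this automorphism.

In its equitable presentation [5], $U(\mathfrak{sl}_2)$ has generators $x,y,z$ and relations
$$[x,y]=x+y,\qquad [y,z]=y+z,\qquad [z,x]=z+x. \tag{2}$$
The standard generators are $e=y+z$, $f=-x-y$, $h=2y$. The normalized Casimir element is the central element
$$\Lambda=ef+y(y-1)=fe+y(y+1)=x+y+z-xy-yz-zx. \tag{3}$$

Let $\mathcal U=\mathbb F[a,b,c]\otimes U(\mathfrak{sl}_2)$. We omit tensor signs and write
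$$\hat a=a(a+1),\qquad \hat b=b(b+1),\qquad \hat c=c(c+1),$$
$$p=b+c-a,\qquad q=c+a-b,\qquad r=a+b-c .$$

**Theorem** (Bockting-Conrad and Huang [1, Theorems 5.1, 10.1 and 8.1]).

**(i)** *There is a unique algebra homomorphism $\natural:\Re\to\mathcal U$ with*
$$\begin{aligned}
A^\natural&=\hat a-qx+(r+1)y-xy,\\
B^\natural&=\hat b-ry+(p+1)z-yz,\\
C^\natural&=\hat c-pz+(q+1)x-zx,\\
D^\natural&=zyx+zx+(c+bq)x+(a+cr)y+(b+ap)z\\
&\qquad+(b-c)xy+(c-a)yz+(a-b)zx .
\end{aligned}$$
*It satisfies $\delta^\natural=\Lambda+\hat a+\hat b+\hat c$ and*
$$\alpha^\natural=(\Lambda-\hat a)(\hat b-\hat c),\qquad \beta^\natural=(\Lambda-\hat b)(\hat c-\hat a),\qquad \gamma^\natural=(\Lambda-\hat c)(\hat a-\hat b).$$

**(ii)** *The map $\natural$ is injective, and $\Re$ has no zero divisors.*

**(iii)** *We have*
$$\Omega_C^\natural=(\Lambda+\hat c-\hat a-\hat b)(\Lambda\hat c-\hat a\hat b)-(\Lambda+\hat c)(\hat a+\hat b).$$
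*Applying $a\to b\to c\to a$ to this formula once gives $\Omega_A^\natural$, and applying it twice gives $\Omega_B^\natural$.*

### Previous work

For scalar parameters, Gao, Wang and Hou [3] realized the Racah relations by quadratic elements of $U(\mathfrak{sl}_2)$. Genest, Vinet and Zhedanov [4] related this realization to the Racah problem for $\mathfrak{su}(1,1)$ and recorded the value of the Casimir operator there.

The only proof of the full theorem that I know is the one in [1], which adapts methods of Terwilliger [8] for the $q$-analogue. It runs as follows.

- Part (i) is checked coefficient by coefficient in $a,b,c$, using five preparatory lemmas. One relation is tabulated, and the others are left as "routine, though tedious, computations".
- Part (iii) is obtained by tabulating all homogeneous components of seven products and adding them.
- Part (ii) uses part (iii), an algebraic independence theorem, a two-case argument on extreme homogeneous components, and a basis of $\Re$ involving a Casimir element. That basis comes from [2], where it rests on the diamond lemma.

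Huang [6] proved injectivity of a different map, from $\Re$ to the Bannai–Ito algebra, using a weighted filtration and a basis of $\Re$ obtained from the diamond lemma. A separate proof that $\Re$ has no zero divisors appears in the arXiv version of [2].

### What is new

The contribution of this paper is the proof. It simplifies each of the three parts.

1. **Existence.** Identity (9) below expresses $D^\natural$ linearly in $A^\natural,B^\natural,C^\natural$. One commutator with $C^\natural$ then gives the quadratic Racah relation in three lines.
2. **Injectivity.** The images of $A,B,C,D,\beta,\gamma$ have leading monomials $a^2$, $ay$, $ax$, $a^2z$, $a^2b^2$, $a^2c^2$, and these are multiplicatively independent. The argument needs no Casimir element of $\Re$, no diamond lemma and no previously known basis of $\Re$. It produces a PBW basis of $\Re$ as a by-product.
3. **Casimir elements.** Identity (9) also forces $\Omega_C^\natural$ to be a polynomial in $a,b,c,\Lambda$. It then suffices to evaluate one homogeneous component at $y=0$.

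The bidiagonal formulas (5)–(7) appear in [1, §7], where they are used only after existence has been proved; compare also [4, §5]. The proof of Lemma 2 condenses an argument from [2]. Both are proved here in full. Multiplicativity of leading terms is a standard device; see [7].

## 2. Existence

In this section we work entirely in $\mathcal U$, and $A,B,C$ denote the three elements displayed in part (i). The automorphism
$$\sigma:\quad a\to b\to c\to a,\qquad x\to y\to z\to x$$
of $\mathcal U$ fixes $\Lambda$ and sends $A\to B\to C\to A$. By (3),
$$A+B+C=\Lambda+\hat a+\hat b+\hat c. \tag{4}$$
This element is central, so $[A,B]=[B,C]=[C,A]$. We *define* $D$ to be half of this common value. Then $\sigma(D)=D$.

Put
$$m=a+b,\qquad k=a-b,\qquad s=y+a,\qquad t=y-b,\qquad Y=y+k .$$
Substituting $x=-f-y$ and $z=e-y$ gives
$$A=s(s+1)+R,\qquad B=t(t-1)+L,\qquad\text{where } R=f\,(c+Y),\quad L=e\,(c-Y). \tag{5}$$
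Since $[y,e]=e$ and $[y,f]=-f$, every polynomial $g$ with central coefficients satisfies the *shift rules*
$$R\,g(y)=g(y+1)\,R,\qquad L\,g(y)=g(y-1)\,L .$$
Likewise $RL=fe\,(c+Y+1)(c-Y)$ and $LR=ef\,(c-Y+1)(c+Y)$. By (3), these are
$$RL=(\Lambda-y^2-y)(\hat c-Y^2-Y),\qquad LR=(\Lambda-y^2+y)(\hat c-Y^2+Y). \tag{6}$$
The shift rules give $[A,B]=2sL+2tR+[R,L]$, so
$$D=sL+tR+yY(y+Y)-\Lambda Y-\hat c\,y. \tag{7}$$

**Lemma 1.** *Let $w=2y+k$ and $N=m(m+1)-C$. Then*
$$[C,y]=B-A+(m+1)w, \tag{8}$$
$$2D=wN+m(B-A)-k(\Lambda-\hat c). \tag{9}$$

*Proof.* Note that $s+t=y+Y=w$, that $s-t=m$, and that $st=yY-ab$. By (4) and (5),
$$[C,y]=[y,A+B]=L-R=B-A+(s+t)(s-t+1),$$
which is (8).

By (5) again, $sL+tR=sB+tA-st\,w$. So the terms cubic in $y$ cancel in (7), leaving
$$D=sB+tA+ab\,w-\Lambda Y-\hat c\,y .$$
Insert $2s=w+m$, $2t=w-m$, $2Y=w+k$ and $2y=w-k$:
$$2D=w\,(A+B+2ab-\Lambda-\hat c)+m(B-A)-k(\Lambda-\hat c).$$
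By (4), the first bracket equals $\hat a+\hat b+2ab-C=N$. ∎

**Proof of (i).** We have $[C,N]=0$ and $[C,B-A]=-4D$. Take the commutator of (9) with $C$, apply (8), and then eliminate $wN$ by (9):
$$\begin{aligned}
[C,D]&=(B-A)N+(m+1)\,wN-2mD\\
&=(B-A)\bigl(N-m(m+1)\bigr)+2D+(m+1)k(\Lambda-\hat c)\\
&=AC-CB+(\hat a-\hat b)(\Lambda-\hat c).
\end{aligned}$$
The last line uses $BC-2D=CB$ and $(m+1)k=\hat a-\hat b$.

Thus $[C,D]+CB-AC$ is central and has the value stated for $\gamma^\natural$. Applying $\sigma$ and $\sigma^2$ gives the same conclusion for $\alpha^\natural$ and $\beta^\natural$. All defining relations of $\Re$ therefore hold, so $\natural$ exists. Uniqueness is clear, and $\delta^\natural$ is given by (4).

It remains to write $D$ in the stated form. Substituting $w=2y+k$ and $kN=k(A+B+2ab-\Lambda-\hat c)$ in (9) gives
$$D=yN+a(B-\hat b)-b(A-\hat a)-k\Lambda .$$
Here $N=r(m+c+1)+pz-qx+(zx-x)$. By (2), $y(zx-x)=zyx+zx$ and $yx=xy-x-y$. So $D-zyx-zx$ has the following coefficients.

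| | $x$ | $y$ | $z$ | $xy$ | $yz$ | $zx$ |
|---|---|---|---|---|---|---|
| $yN-zyx-zx$ | $q$ | $q+r(m+c+1)$ | $0$ | $-q$ | $p$ | $0$ |
| $a(B-\hat b)-b(A-\hat a)$ | $bq$ | $-mr-b$ | $ap+a$ | $b$ | $-a$ | $0$ |
| $-k\Lambda$ | $-k$ | $-k$ | $-k$ | $k$ | $k$ | $k$ |
| **sum** | $c+bq$ | $a+cr$ | $b+ap$ | $b-c$ | $c-a$ | $a-b$ |

This is the formula for $D^\natural$. ∎

## 3. Injectivity

**A spanning set for $\Re$.** Give $A,B,C$ degree 2 and $D$ degree 3. By the defining relations and (1), swapping two adjacent letters of a word in $A,B,C,D$ changes it by an $\mathbb F[\beta,\gamma]$-linear combination of words of smaller degree. By induction on the degree, $\Re$ is spanned by the elements
$$A^{n_1}B^{n_2}C^{n_3}D^{n_4}\beta^{n_5}\gamma^{n_6}\qquad(n_1,\dots,n_6\ge0). \tag{10}$$

**Leading terms in $\mathcal U$.** By the PBW theorem, the monomials $a^{i_1}b^{i_2}c^{i_3}x^{j_1}y^{j_2}z^{j_3}$ form a basis of $\mathcal U$. Order them lexicographically by
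$$(i_1,\ i_2,\ i_3,\ j_1+j_2+j_3,\ j_1,\ j_2).$$
This is a total order compatible with addition of exponents. By (2), reordering a word in $x,y,z$ only adds terms of smaller degree in $x,y,z$. Hence leading terms multiply as if all six variables commuted. In particular, $\mathcal U$ has no zero divisors.

**Proof of (ii).** Pick out the highest power of $a$ in each formula of part (i).

| element | $A^\natural$ | $B^\natural$ | $C^\natural$ | $D^\natural$ | $\beta^\natural$ | $\gamma^\natural$ |
|---|---|---|---|---|---|---|
| top part in $a$ | $a^2$ | $-a(y+z)$ | $a(x+z)$ | $-a^2z$ | $a^2(\hat b-\Lambda)$ | $a^2(\Lambda-\hat c)$ |
| leading term | $a^2$ | $-ay$ | $ax$ | $-a^2z$ | $a^2b^2$ | $-a^2c^2$ |

The image of (10) therefore has leading term
$$\pm\,a^{2n_1+n_2+n_3+2n_4+2n_5+2n_6}\;b^{2n_5}\,c^{2n_6}\,x^{n_3}\,y^{n_2}\,z^{n_4}.$$
This monomial determines $n_2,\dots,n_6$, and then $n_1$. So the images of the spanning elements (10) have distinct leading monomials and are linearly independent. Thus $\natural$ is injective, and (10) is a basis of $\Re$. Since $\mathcal U$ has no zero divisors, neither does $\Re$. ∎

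## 4. The Casimir elements

**Lemma 2.** *$\Omega_C$ is central in $\Re$.*

*Proof.* The defining relations give
$$[C,D]=\gamma+C(A-B)-2D=\gamma+(A-B)C+2D.$$
Use the first form in $D[C,D]$ and the second in $[C,D]D$. Together with $[C,A]=-[C,B]=2D$, this gives
$$\begin{aligned}
[C,D^2]&=2\gamma D+DC(A-B)+(A-B)CD,\\
\bigl[C,\tfrac12(ACB+BCA)\bigr]&=-DC(A-B)-(A-B)CD,\\
[C,A\beta-B\alpha]&=2(\alpha+\beta)D .
\end{aligned}$$
By (1) these sum to zero, so $[C,\Omega_C]=0$. By cyclic symmetry, $[B,\Omega_B]=0$.

Subtracting the definitions term by term and using (1),
$$\Omega_B-\Omega_C=[A,D]+(AC-BA)+\delta\alpha=(1+\delta)\alpha,$$
which is central. So $\Omega_C$ commutes with $B$, $C$ and $\delta$, and these generate $\Re$. ∎

**Proof of (iii).** The map $\natural$ intertwines the cyclic automorphism of $\Re$ with $\sigma$, so it suffices to treat $\Omega_C$.

We may also assume $\mathbb F=\mathbb Q$. Indeed, expanding the difference of the two sides in the PBW basis by means of (2) is a calculation over $\mathbb Z[\frac12]$. If the resulting coefficients vanish in $\mathbb Q$, they vanish in every field of characteristic different from 2. From now on we drop the superscript $\natural$.

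*Step 1: $\Omega_C$ lies in $\mathcal Z=\mathbb Q[a,b,c,\Lambda]$.* Grade $\mathcal U$ by the eigenvalues of $[y,\cdot\,]$, called *weights*. Then $L$ has weight $1$ and $R$ has weight $-1$.

By the PBW theorem, the weight-zero part has the $\mathbb Q[a,b,c]$-basis $y^je^if^i$. Since $(ef)^i$ equals $e^if^i$ up to weight-zero terms of lower degree, the elements $y^j(ef)^i$ also form a basis. By (3), the weight-zero part is therefore the polynomial ring $\mathcal Z[y]$.

By Lemma 2, taking the commutator of (9) with $\Omega_C$ gives $[\Omega_C,y]\,N=0$. Since $N\neq0$ and $\mathcal U$ has no zero divisors, $\Omega_C$ commutes with $y$. So $\Omega_C=g(y)$ for a polynomial $g$ over $\mathcal Z$. It also commutes with $R=A-s(s+1)$, and $R\ne0$, so $g(y+1)=g(y)$. Hence $g$ is constant.

*Step 2: evaluation.* For $X\in\mathcal U$, let $\langle X\rangle\in\mathcal Z$ be the weight-zero component of $X$, evaluated at $y=0$. By Step 1, $\Omega_C=\langle\Omega_C\rangle$.

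Put $u=\Lambda+\hat c$ and $v=\hat a+\hat b$. By (4) and (5),
$$\delta=u+v,\qquad C=u-2yY-L-R .$$
By (6), $\langle RL\rangle=\phi_+$ and $\langle LR\rangle=\phi_-$, where $\phi_\pm=\Lambda(\hat c-k^2\mp k)$.

Now expand each term of $\Omega_C$ using (5), (7) and the formula for $C$. A product of weight zero contains either no $L$ and no $R$, or exactly one of each. The shift rules give
$$\begin{aligned}
\langle D^2\rangle&=k^2\Lambda^2-b(a+1)\phi_+-a(b+1)\phi_-,\\
\langle ACB\rangle&=\hat a\hat b\,u+(u-v-2-2k)\phi_+,\\
\langle BCA\rangle&=\hat a\hat b\,u+(u-v-2+2k)\phi_-,\\
\langle C^2-C\delta\rangle&=\phi_++\phi_--uv,\\
\langle A\beta-B\alpha\rangle&=\hat a\beta-\hat b\alpha=\Lambda\hat c\,v-\Lambda(\hat a-\hat b)^2+\hat a\hat b\,(v-2u).
\end{aligned}$$
Since $v=k^2+2ab+m$, the total coefficient of $\phi_\pm$ in $\langle\Omega_C\rangle$ is $\frac12(u-2v+k^2\mp k)$. These two terms, together with $k^2\Lambda^2$, contribute
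$$\begin{aligned}
\Lambda\bigl((u-2v+k^2)(\hat c-k^2)+k^2+k^2\Lambda\bigr)
&=\Lambda\hat c\,(u-2v)+\Lambda k^2(2v-k^2+1)\\
&=\Lambda\hat c\,(u-2v)+\Lambda(\hat a-\hat b)^2,
\end{aligned}$$
because $2v-k^2+1=(m+1)^2$. Adding the remaining terms $\hat a\hat b\,u-uv+\langle A\beta-B\alpha\rangle$ gives
$$\Omega_C=(u-v)(\Lambda\hat c-\hat a\hat b)-uv,$$
which is the formula in (iii). ∎

## References

1. S. Bockting-Conrad and H.-W. Huang, *The universal enveloping algebra of $\mathfrak{sl}_2$ and the Racah algebra*, Comm. Algebra 48 (2020); arXiv:1907.02135. Theorem and section numbers refer to the arXiv version.
2. H.-W. Huang and S. Bockting-Conrad, *The Casimir elements of the Racah algebra*, J. Algebra Appl. 20 (2021); arXiv:1711.09574.
3. S. Gao, Y. Wang and B. Hou, *The classification of Leonard triples of Racah type*, Linear Algebra Appl. 439 (2013).
4. V. X. Genest, L. Vinet and A. Zhedanov, *The equitable Racah algebra from three $\mathfrak{su}(1,1)$ algebras*, J. Phys. A 47 (2014); arXiv:1309.3540.
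5. B. Hartwig and P. Terwilliger, *The tetrahedron algebra, the Onsager algebra, and the $\mathfrak{sl}_2$ loop algebra*, J. Algebra 308 (2007).
6. H.-W. Huang, *The Racah algebra as a subalgebra of the Bannai–Ito algebra*, SIGMA 16 (2020), 075; arXiv:1906.11745.
7. A. Kandri-Rody and V. Weispfenning, *Non-commutative Gröbner bases in algebras of solvable type*, J. Symbolic Comput. 9 (1990).
8. P. Terwilliger, *The universal Askey–Wilson algebra and the equitable presentation of $U_q(\mathfrak{sl}_2)$*, SIGMA 7 (2011), 099.
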